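\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb R}

\title[Polyhedrality of maximal tame sets]
{On the polyhedrality of maximal tame subsets of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bieri, Kropholler and Owens on the polyhedral structure of weakly maxtame subsets of a sphere. Every assertion of the theorem is derived from one connectedness argument. We also prove, in all dimensions, their conjecture on embedding tame sets into maxtame sets.
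\end{abstract}

\maketitle

\tableofcontents

\section{Statement of results; relation to earlier work}

Write $S^{n-1}$ for the set of unit vectors in $\R^n$. Call a subset of $S^{n-1}$ \emph{balanced} if the origin lies in its Euclidean convex hull, and \emph{$m$-tame} if no subset with at most $m$ elements is balanced. Tameness comes from the theory of finiteness properties of metabelian groups \cite{BG}. The geometry of the case $m=n$ was studied by Bieri, Kropholler and Owens \cite{BKO}, who introduced the following notions.

\begin{definition}
Let $U\subseteq S^{n-1}$ be open and $n$-tame, with a finite number $\ell$ of components. It is \emph{weakly maxtame} if no strictly larger open $n$-tame set has $\ell$ or fewer components. It is \emph{maxtame} if there is no strictly larger open $n$-tame set at all.
\end{definition}

Our main purpose is to give a simple proof of their structure theorem.

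\begin{theorema}[Bieri--Kropholler--Owens]
Every weakly maxtame set $U\subseteq S^{n-1}$ admits a finite family $\mathcal H$ of open hemispheres with these properties:
\begin{enumerate}
\item[(i)] every component of $U$ is the intersection of a subfamily of $\mathcal H$;
\item[(ii)] for every $H\in\mathcal H$ there is a neighbourhood $N$ of $\overline H$ with $U\cap N=U\cap H$.
\end{enumerate}
Moreover, the closures of the components of $U$ are pairwise disjoint.
\end{theorema}

The only earlier proof known to us is the original one. (We cite \cite{BKO} by the numbering of its arXiv version.) Part (i) there depends on a Key Lemma, which is proved for closed sets by Zorn's lemma and a rotation, and then for open sets by an exhaustion. Part (ii) requires a limit of balanced tuples and an analysis of the hulls of arcs approaching that limit. The last assertion requires two more lemmas on enlarging tame sets.

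We keep two ideas from that proof: one hemisphere is chosen for each collection of at most $n$ components, and $\mathcal H$ consists of the hemispheres that define facets. The other steps are replaced by Lemma \ref{components} and the following observation. Every choice of the hemispheres cuts out the same set $U$, so a hemisphere that defines a facet must be the \emph{only} choice for some collection of components. From this uniqueness, a second application of Lemma \ref{components} gives both (ii) and the last assertion.

We make no claim of novelty for Lemma \ref{components} itself. Its case $|X|\le n$ follows from the Fenchel--Bunt refinement of Carath\'eodory's theorem, for which see \cite{Fenchel,Bunt} and the generalizations in \cite{HR,BK}. For finite $X$ it is a weak form of the Key Lemma. The idea behind it, that the origin can leave a moving simplex only through a face, also appears in \cite[Lemma 3.7]{BKO}. We prove it directly.

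Our second result is Conjecture B of \cite{BKO}.

\begin{theoremb}
Suppose that $U\subseteq S^{n-1}$ is $n$-tame, and that it is closed or else is open with finitely many components. Then some maxtame subset of $S^{n-1}$ contains $U$.
\end{theoremb}

In \cite{BKO} this is proved for $n\le3$, and for general $n$ with ``weakly maxtame'' in place of ``maxtame''. We know of no earlier proof for $n\ge4$.

Sections \ref{embedding} and \ref{structure} contain the whole proof of Theorem A. They use two textbook facts \cite[\S17 and \S11]{Rockafellar}. The first is Carath\'eodory's theorem: a point in the convex hull of $X\subseteq\R^n$ lies in the convex hull of an affinely independent subset of $X$. The second is that a convex set missing the origin lies in a closed half-space whose boundary contains the origin. Theorem B is proved in Section \ref{construction}.

\section{Enlarging open $n$-tame sets to polyhedral ones}\label{embedding}

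For $X\subseteq U$, let $U_X$ be the union of the components of $U$ that meet $X$. The component containing a point $x$ is written $U_x$.

\begin{lemma}\label{components}
Let $U\subseteq S^{n-1}$ be open and $n$-tame. If $X\subseteq U$ is not balanced, then $U_X$ lies in an open hemisphere.
\end{lemma}

\begin{proof}
Let $B\subseteq U^{n+1}$ consist of the tuples whose entries form a balanced set. It is closed in $U^{n+1}$, since the coefficients of a convex combination range over a compact set. It is also open: by tameness and Carath\'eodory's theorem, a tuple in $B$ spans an $n$-simplex with the origin in its interior. Hence $B$ is a union of components of $U^{n+1}$.

Each tuple in $(U_X)^{n+1}$ lies in the same component of $U^{n+1}$ as a tuple in $X^{n+1}$, and so is not in $B$. By Carath\'eodory's theorem, $U_X$ is not balanced. It therefore lies in a closed hemisphere and, being open, in the interior of that hemisphere.
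\end{proof}

\begin{notation}\label{choice}
Let $U\subseteq S^{n-1}$ be open and $n$-tame with finitely many components. Fix a set $F$ consisting of one point from each component, and let $\mathcal E$ be the family of non-empty subsets of $F$ with at most $n$ elements. No $E\in\mathcal E$ is balanced, so Lemma \ref{components} lets us choose open hemispheres $H_E\supseteq U_E$. Given any such choice, put
\[
V_x=\bigcap_{E\in\mathcal E,\ x\in E}H_E\quad(x\in F),
\qquad V=\bigcup_{x\in F}V_x .
\]
\end{notation}

\begin{lemma}\label{enlarge}
Each $V_x$ is open and connected and contains $U_x$. The set $V$ is $n$-tame.
\end{lemma}

\begin{proof}
The set $V_x$ is a finite intersection of open hemispheres containing $U_x$, so it is open and spherically convex. Points taken from $V_{x_1},\dots,V_{x_n}$ all lie in the open hemisphere $H_{\{x_1,\dots,x_n\}}$, and so do not form a balanced set.
\end{proof}

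\section{The structure of weakly maxtame sets}\label{structure}

Let $P$ be a non-empty intersection of finitely many open hemispheres. Call a hemisphere \emph{essential} for $P$ if it occurs in every expression of $P$ as such an intersection. The next lemma is the familiar description of a polyhedron by its facets; we recall the proof for completeness.

\begin{lemma}\label{facets}
The set $P$ is the intersection of its finitely many essential hemispheres.
\end{lemma}

\begin{proof}
Replace the hemispheres by the corresponding open half-spaces of $\R^n$, and write $P=H_1\cap\dots\cap H_r$ with no redundant term. It suffices to show that each $H_i$ is essential. The open convex set $\bigcap_{j\ne i}H_j$ has points both in and outside $H_i$. It therefore meets $\partial H_i$ in a non-empty relatively open set, and this set lies in $\partial P$. If $P=G_1\cap\dots\cap G_s$ is another expression, then the hyperplanes $\partial G_j$ cover $\partial P$, so one of them equals $\partial H_i$. For this $j$ we have $G_j=H_i$, since both contain $P$.
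\end{proof}

\begin{proof}[Proof of Theorem A]
Use Notation \ref{choice}. By Lemma \ref{enlarge}, $V$ is an open $n$-tame set that contains $U$ and has at most $|F|$ components. Thus $V=U$. Since $V_x$ is connected and contains $U_x$, we obtain
\begin{equation}\label{formula}
U_x=\bigcap_{E\in\mathcal E,\ x\in E}H_E\qquad(x\in F),
\end{equation}
\emph{however the hemispheres $H_E\supseteq U_E$ are chosen}. Let $\mathcal H$ consist of the hemispheres that are essential for some component of $U$. Lemma \ref{facets} gives (i).

Let $H\in\mathcal H$. There is an $E\in\mathcal E$ such that $H$ is the only open hemisphere containing $U_E$, for otherwise we could avoid $H$ throughout \eqref{formula}. Let $K$ be the set of unit vectors that are non-negative combinations of points of $-E$. As $E$ is a finite subset of $H$, the set $K$ is a compact subset of $-H$. We claim that
\begin{equation}\label{trap}
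U\setminus H\subseteq K .
\end{equation}
Indeed, if $y\in U\setminus H$ then no open hemisphere contains both $U_E$ and $y$. By Lemma \ref{components}, some convex combination of the points of $E\cup\{y\}$ vanishes. The coefficient of $y$ is positive because $E$ is not balanced, and so $y\in K$. This proves \eqref{trap}, and (ii) holds with $N=S^{n-1}\setminus K$.

Finally, let $x,y\in F$ be distinct. By (i), some $H\in\mathcal H$ contains $U_x$ but not $y$. By \eqref{trap}, the disjoint closed sets $\overline H$ and $K$ cover $U$, and $y\in K$. Hence the connected set $U_y$ lies in $K$, and $\overline{U_x}\cap\overline{U_y}$ is empty.
\end{proof}

\begin{example}
Measure angles on $S^1$ in degrees, and take the maxtame set $U=(0,60)\cup(120,180)\cup(240,300)$ with $F=\{30,150,270\}$. For $E=\{30,150\}$, the only open semicircle containing $U_E$ is $H=(0,180)$. The arc $K=[210,330]$ contains the third component and keeps it away from $\overline H$.
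\end{example}

\section{Maxtame sets in all dimensions: proof of the conjecture}\label{construction}

The proof for $n=3$ in \cite[\S4]{BKO} visits finitely many convex regions in turn and adds what it can from each. We follow the same plan, but subdivide the regions recursively. A region at depth $k$ will have no point that can be balanced by fewer than $k$ points of the current set. Convexity preserves this property while we add points of the region, and at depth $n$ the whole region can be added.

We work with \emph{cones}, meaning subsets of $\R^n$ closed under multiplication by positive scalars. For a cone $U$, let $U^{(k)}$ be the set of sums of $k$ elements of $U$, with $U^{(0)}=\{0\}$. Call $U$ \emph{$n$-tame} if $0\notin U^{(n)}$. Since $U^{(k)}\subseteq U^{(n)}$ for $1\le k\le n$, these are exactly the cones $\R_{>0}X$ on $n$-tame subsets $X$ of the sphere.

A \emph{cell} is a non-empty intersection of finitely many open linear half-spaces; we count $\R^n$ as a cell. A cone is \emph{polyhedral} if it is a finite union of cells. The sum of two cells is a cell, because the sum of their closures is a finitely generated convex cone whose interior is the sum of the two cells \cite[\S19 and Corollary 6.6.2]{Rockafellar}. So if $U$ is polyhedral, then so is $U^{(k)}$ for every $k\ge1$.

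\begin{definition}
An open $n$-tame cone $V$ is \emph{saturated in} a cell $C$ if $W\cap C\subseteq\overline V$ for every open $n$-tame cone $W\supseteq V$.
\end{definition}

Saturation passes from $V$ to any larger open $n$-tame cone. Also, if $V$ is saturated in cells $D_1,\dots,D_r$ whose union is dense in $C$, then it is saturated in $C$. This is because $W\cap\bigcup_iD_i$ is dense in $W\cap C$ whenever $W$ is open.

\begin{lemma}\label{saturate}
Let $0\le k\le n$. Let $U$ be a polyhedral $n$-tame cone, and let $C$ be a cell with $0\notin C+U^{(j)}$ for $0\le j<k$. Then there is a polyhedral $n$-tame cone $V$, saturated in $C$, with $U\subseteq V\subseteq U\cup C$.
\end{lemma}

\begin{proof}
Since $C$ is closed under addition, the hypothesis can be read as follows.
\begin{itemize}
\item[$(*)$] A sum of one or more elements of $C$ and fewer than $k$ elements of $U$ is never zero.
\end{itemize}
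We use downward induction on $k$. If $k=n$, then $(*)$ shows that $V=U\cup C$ is $n$-tame, and it is plainly saturated in $C$.

Let $k<n$. Cut $C$ along the hyperplanes used to define the polyhedral cone $-U^{(k)}$, or along any one linear hyperplane if $k=0$. This gives cells $D_1,\dots,D_r\subseteq C$ with dense union, each contained in $-U^{(k)}$ or disjoint from it. It is enough to construct polyhedral $n$-tame cones
\[
U=V_0\subseteq V_1\subseteq\dots\subseteq V_r\subseteq U\cup C
\]
with $V_i$ saturated in $D_i$, for then $V=V_r$ is saturated in $C$. Suppose that $V_{i-1}$ has been constructed.

If $D_i\subseteq-U^{(k)}$, then no $n$-tame cone containing $U$ meets $D_i$, since $k+1\le n$. In this case take $V_i=V_{i-1}$.

Otherwise $0\notin D_i+U^{(k)}$. Consider a sum $d+v_1+\dots+v_j$, where $0\le j\le k$, $d\in D_i$ and $v_1,\dots,v_j\in V_{i-1}\subseteq U\cup C$. If $k$ of the terms $v_1,\dots,v_j$ lie in $U$, then the sum belongs to $D_i+U^{(k)}$. If fewer do, then $(*)$ applies. In both cases the sum is non-zero. We may therefore apply the inductive hypothesis to $k+1$, $V_{i-1}$ and $D_i$, and it supplies $V_i$.
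\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $U$ is closed. The balanced $n$-tuples form a compact subset of $(S^{n-1})^n$ disjoint from the compact set $U^n$. Hence the $\epsilon$-neighbourhood of $U$ is $n$-tame for some $\epsilon>0$. Finitely many open spherical $\epsilon$-balls centred in $U$ cover $U$, and we may replace $U$ by their union.

We may thus assume that $U$ is open with finitely many components. By Lemma \ref{enlarge}, it lies in a polyhedral $n$-tame cone. Apply Lemma \ref{saturate} to this cone with $C=\R^n$ and $k=0$, for which the condition on $C$ is vacuous. We obtain a polyhedral $n$-tame cone $V\supseteq U$ that is saturated in $\R^n$.

The union of a chain of open $n$-tame cones is open and $n$-tame, so Zorn's lemma gives a maximal open $n$-tame cone $W\supseteq V$. By saturation $W\subseteq\overline V$. Each component of $W$ is open, so it meets, and hence contains, one of the finitely many cells making up $V$. Thus $W$ has finitely many components, and $W\cap S^{n-1}$ is a maxtame set containing $U$.
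\end{proof}

\end{document}
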